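\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bb}{\bar b}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\de}{\mathbf{i}}
\newcommand{\ic}{\mathbf{c}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Eggers decomposition in positive characteristic\\ by counting roots in discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Felipe, Garc\'{\i}a Barroso and Gwo\'zdziewicz characterized the power series $f(x,y)$, over an algebraically closed field of any characteristic, whose derivative $\frac{\partial f}{\partial y}$ admits Eggers decomposition. We give a short proof of their theorem, in its local and global forms, by counting the roots of $f$ and $\frac{\partial f}{\partial y}$ in ultrametric discs.
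\end{abstract}

\section{Introduction}

Let $f(x,y)=0$ be a germ of a complex plane curve. Its \emph{polar curve} with respect to $x$ is defined by $\Gamma=\frac{\partial f}{\partial y}$. The equisingularity class of $f$ does not determine that of $\Gamma$, but it does determine the contacts between the two curves. These contacts were studied by Teissier \cite{Teissier} and by Kuo and Lu \cite{KL}. For irreducible $f$, Merle \cite{Merle} grouped the branches of $\Gamma$ according to their contact with $f$ and computed the multiplicity of each group. Eggers \cite{Eggers} and Garc\'{\i}a Barroso \cite{GB} did the same for reduced curves. The groups are then indexed by the vertices of a tree, which in the form given by Wall \cite{Wall} is called the \emph{Eggers-Wall tree} $\Theta(f)$. The resulting factorization of $\Gamma$ is the \emph{Eggers decomposition}.

In characteristic $p>0$ the decomposition may fail. Garc\'{\i}a Barroso and P{\l}oski \cite[Section 2]{GP16} observed that Merle's theorem remains true for a branch of multiplicity prime to $p$. The general case was settled by de Felipe, Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{FGG}. For a point $Q$ of $\Theta(f)$, let $f_Q$ and $\Gamma_Q$ be the products of the irreducible factors of $f$ and $\Gamma$ lying above $Q$, and let $\de(Q)$ be the index of $Q$. Their main theorem \cite[Theorem 4.4]{FGG} says that, away from the root of the tree,
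\begin{equation}\label{eq:intro}
p\nmid i_0(f_Q,x)\quad\Longrightarrow\quad i_0(\Gamma_Q,x)=i_0(f_Q,x)-\de(Q).
\end{equation}
They also prove that $\Gamma$ admits Eggers decomposition if and only if $p$ divides none of the numbers $i_0(f_Q,x)$ \cite[Corollary 4.7 and Theorem 5.6]{FGG}. This is the \emph{Eggers condition}.

The purpose of this note is to give a simpler proof of these results. Since $f$ and $\Gamma$ need not have Puiseux roots, the proof in \cite{FGG}, which is the only one we know, probes them with auxiliary Puiseux series having a dense set of exponents. For the necessity it also follows the tree and the key polynomials through the substitution $x\mapsto x^{p^k}$. We work instead with the roots of $f$ and $\Gamma$ in an algebraic closure of $K((x))$, and we never expand them in series. A point $Q$ of the tree corresponds to a family of conjugate discs, say $N$ of them. Under the hypothesis of \eqref{eq:intro}, differentiation removes one root from each disc, so $i_0(f_Q,x)-i_0(\Gamma_Q,x)=N$. The numbers $N$ and $\de(Q)$ can differ in general, but here each is seen at once to divide the other. The necessity follows from one inequality and the fact that a permutation of order $p$ of a set of cardinality prime to $p$ has a fixed point. It holds under a weaker hypothesis than in \cite{FGG}, namely $i_0(\Gamma_Q,x)<i_0(f_Q,x)$ for all $Q$.

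The tools are classical. Counting the roots of a derivative in discs is the method of Kuo and Lu \cite[Lemma 3.3]{KL} in characteristic zero. It was used over general valued fields by Ax \cite{Ax}, and it underlies the Riemann--Hurwitz formula for tame polynomials \cite{KN}. In characteristic zero the Eggers-Wall tree is known to be a Galois quotient of the Kuo--Lu tree \cite{GGP}. Families of conjugate discs in any characteristic are the \emph{diskoids} of R\"uth, see \cite[Section 3]{Faber}. The fixed point argument rests on a standard property of wild inertia, and a similar count of orbits appears in \cite[Section 3]{Kon}. Comparing the orders of $f$ and $\Gamma$ along the tree is also an ingredient of \cite[Theorems 3.7 and 5.6]{FGG}. We take the definitions from \cite{FGG}, but use none of its results.

Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$, and $p\nmid n$ means that the integer $n$ is nonzero in $K$. In Section \ref{sec:back} we recall the tree and the properties of Newton diagrams that we need. Section \ref{sec:dec} contains the two equivalent definitions of the Eggers decomposition. In Section \ref{sec:suff} we relate the tree to discs (Lemma \ref{lem:count}), and deduce \eqref{eq:intro} (Theorem \ref{thm:main}) and the sufficiency of the Eggers condition (Corollary \ref{cor:suff}). Its necessity is proved in Section \ref{sec:nec} (Theorem \ref{thm:nec}).

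\section{Background on branches and their roots}\label{sec:back}

We write $i_0(g,h)=\dim_K K[[x,y]]/(g,h)$ and $h'=\frac{\partial h}{\partial y}$. By a \emph{branch} we mean an irreducible element of $K[[x,y]]$ coprime with $x$. For two branches put
\[
d(g,h)=\frac{i_0(g,h)}{i_0(g,x)\,i_0(h,x)}\in(0,\infty].
\]
The construction of the tree relies on two standard facts, valid in every characteristic \cite[Sections 2--5]{GP15}.

The first is the \emph{strong triangle inequality} (STI): among the three values of $d$ on the pairs formed from three branches, the two smallest are equal.

The second is the existence of \emph{key polynomials}. Let $g$ be a branch. Let $\bb_0,\dots,\bb_\ell$ be the generators of its semigroup $S=\{i_0(g,h):g\nmid h\}$ defined by $\bb_0=i_0(g,x)$ and $\bb_j=\min\bigl(S\setminus(\N\bb_0+\dots+\N\bb_{j-1})\bigr)$. Put $e_j=\gcd(\bb_0,\dots,\bb_j)$ and $\bb_{\ell+1}=\infty$. Then $e_\ell=1$, and there are branches $g^{(0)},\dots,g^{(\ell)}$ such that
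\begin{equation}\label{eq:key}
i_0(g^{(j)},x)=\bb_0/e_j,\qquad i_0(g,g^{(j)})=\bb_{j+1}\qquad(0\leq j\leq\ell).
\end{equation}

\subsection{The tree of Eggers and Wall}

Let $f\in K[[x,y]]$ satisfy $0<\ord f(0,y)<\infty$. Multiple factors are allowed. For each branch $g$ dividing $f$, taken up to a unit, consider a segment $[R,g]$ with a coordinate $\ic\colon[R,g]\to[0,\infty]$. The \emph{Eggers-Wall tree} $\Theta(f)$ is obtained by gluing any two segments $[R,g_1]$ and $[R,g_2]$ along their parts where $\ic\leq d(g_1,g_2)$. Its \emph{root} is $R$, its \emph{leaves} are the points $g$, and $P\preceq Q$ means that $P\in[R,Q]$.

A branch $h$ is \emph{above} a point $Q\in[R,g]$ if $d(g,h)\geq\ic(Q)$. By the STI this does not depend on the choice of $g$, and the points which $h$ is above form a segment $[R,P_h]$. We say that $h$ is \emph{attached} at $P_h$. By convention, $x$ is attached at $R$ and is above $R$ only. For any nonzero $h\in K[[x,y]]$, let $h_Q$ be the product of its irreducible factors above $Q$, and let $h^{(Q)}$ be the product of those attached at $Q$. Factors are repeated according to their multiplicities, and an empty product is $1$.

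The \emph{index} of a point $Q\in[R,g]$ is
\[
\de(Q)=\bb_0/e_j,\qquad\text{where } j=\min\{k:\ic(Q)\leq d(g,g^{(k)})\}.
\]
The following known property (cf.\ \cite[Lemma 5.6]{GP15}) shows in particular that $\de(Q)$ does not depend on $g$.

\begin{lemma}\label{lem:index}
For every branch $h$ above $Q$, the index $\de(Q)$ divides $i_0(h,x)$. There is a branch $\phi$ above $Q$ with $i_0(\phi,x)=\de(Q)$.
\end{lemma}

\begin{proof}
With $j$ as above, we can take $\phi=g^{(j)}$. Let $h$ be above $Q$ and let $1\leq k\leq j$. Then $d(g,h)\geq\ic(Q)>d(g,g^{(k-1)})$, so $d(h,g^{(k-1)})=d(g,g^{(k-1)})$ by the STI. By \eqref{eq:key} this reads $i_0(h,g^{(k-1)})=i_0(h,x)\,\bb_k/\bb_0$. Hence $\bb_0$ divides $i_0(h,x)\,\bb_k$ for $0\leq k\leq j$, and so it divides $i_0(h,x)\,e_j$.
\end{proof}

The \emph{marked points} of $\Theta(f)$ are the root, the leaves, the ramification points and the discontinuities of $\de$. If $P'\prec P$ are marked and there is no marked point between them, they are \emph{consecutive} and $P$ is a \emph{direct successor} of $P'$. In that case
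\begin{equation}\label{eq:const}
f_Q=f_P\quad\text{and}\quad\de(Q)=\de(P)\qquad\text{for all }Q\in(P',P].
\end{equation}
Since $d>0$ and $x\nmid f$, the root has a single direct successor $P_1$. It satisfies $f_{P_1}=f_R$ and $\de(P_1)=\de(R)=1$.

\begin{definition}
The series $f$ satisfies the \emph{Eggers condition at} a marked point $P\neq R$ if $p\nmid i_0(f_P,x)$. It satisfies the \emph{Eggers condition} if it does so at all these points.
\end{definition}

\subsection{Newton diagrams and discs}

Let $\Omega$ be an algebraic closure of $K((x))$ and let $G$ be its group of automorphisms over $K((x))$. As $K((x))$ is complete, the valuation $\ord$ extends uniquely to $\Omega$ \cite[Chapter II, Theorem 4.8]{Neukirch}. Thus $G$ preserves $\ord$. The residue field of $\Omega$ is algebraic over $K$, hence equal to $K$.

By the Weierstrass preparation theorem, a nonzero $h\in K[[x,y]]$ can be written as
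\[
h=x^a\,u\prod_\beta(y-\beta),
\]
where $u$ is a unit of $K[[x,y]]$ and the $\beta\in\Omega$ have positive order. We call the $\beta$ the \emph{roots} of $h$ and always count them with multiplicity. The group $G$ permutes them and preserves their multiplicities. A branch $h$ has $i_0(h,x)$ roots, and $G$ is transitive on the distinct ones.

Fix $\alpha\in\Omega$ of positive order. For $0<r\leq\infty$, let $n_r(h)$ be the number of roots of $h$ in the \emph{disc}
\[
B(\alpha,r)=\{\beta\in\Omega:\ord(\beta-\alpha)\geq r\}.
\]
The function $r\mapsto n_r(h)$ is a left-continuous step function, equal to $n_\infty(h)$ for large $r$. Two discs with the same $r$ are equal or disjoint.

If $g$ and $h$ are branches, $i_0(g,h)$ is the order of the resultant of their Weierstrass polynomials. The roots of $g$ are conjugate, so if $\alpha$ is one of them we get the classical formula
\begin{equation}\label{eq:int}
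\frac{i_0(g,h)}{i_0(g,x)}=\sum_\beta\ord(\beta-\alpha)=\int_0^\infty n_s(h)\,ds,
\end{equation}
where $\beta$ runs over the roots of $h$.

For any nonzero $h$, write $h(x,\alpha+y)=\sum_{k\geq0}a_ky^k$. The $a_k$ lie in the valuation ring of the complete field $K((x))(\alpha)$. The Newton diagram of this series is described by the function
\[
w_r(h)=\min_{k\geq0}\,(\ord a_k+kr),\qquad 0<r<\infty.
\]
This minimum is additive on products (Gauss's lemma) and vanishes on units. Therefore
\begin{equation}\label{eq:w}
w_r(h)=a+\sum_\beta\min\{r,\ord(\beta-\alpha)\}=a+\int_0^r n_s(h)\,ds.
\end{equation}
Taking left derivatives in $r$, we see that \emph{$n_r(h)$ is the largest $k$ at which the minimum defining $w_r(h)$ is attained}.

\begin{lemma}\label{lem:rolle}
Let $h\in K[[x,y]]$ be nonzero.
\begin{enumerate}
\item[(a)] If $h'\neq0$, then $w_r(h)-w_r(h')\leq r$ for $0<r<\infty$.
\item[(b)] For $0<r\leq\infty$, we have $p\nmid n_r(h)$ if and only if $h'\neq0$ and $n_r(h')=n_r(h)-1$.
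\end{enumerate}
\end{lemma}

\begin{proof}
The case $r=\infty$ follows from that of large finite $r$, so let $r<\infty$. We have $h'(x,\alpha+y)=\sum ka_ky^{k-1}$. Hence, if $h'\neq0$,
\[
w_r(h')+r=\min_{p\nmid k}\,(\ord a_k+kr),
\]
and $n_r(h')+1$ is the largest $k$ with $p\nmid k$ that attains this restricted minimum. This gives (a) and the ``if'' part of (b). If $p\nmid n_r(h)$, then $h'\neq 0$ and $k=n_r(h)$ is admitted in the restricted minimum. The two minima then have the same value and the same largest minimizing $k$.
\end{proof}

\section{The two forms of the Eggers decomposition}\label{sec:dec}

Let $f$ be as in Section \ref{sec:back}. If $P$ is a leaf of $\Theta(f)$, put $\mu(P)=i_0(f_P,x)-\de(P)$. If $P$ is any other marked point different from $R$, put $\mu(P)=\sum_{P^*}\de(P^*)-\de(P)$, where $P^*$ runs over the direct successors of $P$. Put $\mu(P)=0$ if $P=R$ or if $P$ is not marked. For a nonzero $\Gamma\in K[[x,y]]$, consider the two conditions of \cite[Section 3]{FGG}:
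\begin{enumerate}
\item[(E1)] $i_0(\Gamma^{(P)},x)=\mu(P)$ for all $P\in\Theta(f)$;
\item[(E2)] $i_0(\Gamma_Q,x)=i_0(f_Q,x)-\de(Q)$ for all $Q\in\Theta(f)$.
\end{enumerate}
Their equivalence is \cite[Theorem 3.3]{FGG}. We include the telescoping argument for completeness.

\begin{pro}\label{prop:E}
Conditions {\rm(E1)} and {\rm(E2)} are equivalent.
\end{pro}

\begin{proof}
For every $Q\in\Theta(f)$ we have
\[
i_0(\Gamma_Q,x)=\sum_{P\succeq Q}i_0(\Gamma^{(P)},x),\qquad
i_0(f_Q,x)-\de(Q)=\sum_{P\succeq Q}\mu(P).
\]
The first equality holds by definition. In the second sum the indices cancel in pairs, except for that of the lowest marked point $P\succeq Q$ other than $R$, which equals $\de(Q)$. The terms $i_0(f_P,x)$ coming from the leaves add up to $i_0(f_Q,x)$. So (E1) implies (E2). If (E1) fails, it fails at finitely many points, and at a maximal such point $Q$ the two sums differ.
\end{proof}

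\begin{definition}
Let $1<\ord f(0,y)<\infty$. The series $\Gamma=\frac{\partial f}{\partial y}$ \emph{admits Eggers decomposition} if it is nonzero and satisfies (E1) or, equivalently, (E2).
\end{definition}

\begin{remark}
In this case $\Gamma$ is, up to a unit, the product of the $\Gamma^{(P)}$ over the marked points $P\neq R$. The contacts of these factors with $f$ are determined by the tree. Indeed, let $g$ be a branch of $f$ and let $T$ be the highest point of $[R,P]\cap[R,g]$. By the definition of attaching points, $d(g,h)=\ic(T)$ for every irreducible factor $h$ of $\Gamma^{(P)}$.
\end{remark}

\section{Eggers condition implies Eggers decomposition}\label{sec:suff}

From now on $1<\ord f(0,y)<\infty$ and $\Gamma=\frac{\partial f}{\partial y}$. We begin with the lemma that translates between the tree and the discs.

\begin{lemma}\label{lem:count}
Let $\alpha$ be a root of a branch $g$ of $f$. For $0<r\leq\infty$, let $N_r$ be the number of distinct discs $\sigma B(\alpha,r)=B(\sigma\alpha,r)$ with $\sigma\in G$. There is an increasing bijection $r\mapsto Q_r$ from $(0,\infty]$ onto $(R,g]$ such that
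\begin{equation}\label{eq:count}
i_0(h_{Q_r},x)=N_r\,n_r(h)\qquad\text{for every nonzero }h\in K[[x,y]].
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto N_s$ is nondecreasing and $1\leq N_s\leq i_0(g,x)$. So $C(r)=\int_0^r ds/N_s$ is an increasing homeomorphism of $[0,\infty]$. Define $Q_r\in(R,g]$ by $\ic(Q_r)=C(r)$.

Both sides of \eqref{eq:count} are additive on products and vanish when $h$ is $x$ or a unit. We may therefore assume that $h$ is a branch. Let $\rho$ be the maximum of $\ord(\beta-\alpha)$ over its roots $\beta$. If $s>\rho$, then $n_s(h)=0$. If $s\leq\rho$, then $B(\alpha,s)$ contains a root of $h$. By transitivity, its $N_s$ disjoint conjugates contain all the roots of $h$, and each contains $n_s(h)$ of them. Thus
\[
N_s\,n_s(h)=
\begin{cases}
i_0(h,x)&\text{if }s\leq\rho,\\
0&\text{if }s>\rho.
\end{cases}
\]
Substituting in \eqref{eq:int} gives $d(g,h)=C(\rho)$. Hence $h$ is above $Q_r$ exactly when $r\leq\rho$, and the last display is \eqref{eq:count}.
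\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{FGG}}]\label{thm:main}
Let $P'\prec P$ be consecutive marked points of $\Theta(f)$, and suppose that $f$ satisfies the Eggers condition at $P$. Then $\Gamma\neq0$ and
\[
i_0(\Gamma_Q,x)=i_0(f_Q,x)-\de(Q)\qquad\text{for all }Q\in(P',P].
\]
\end{theorem}

\begin{proof}
Choose a root $\alpha$ of a branch of $f$ above $Q$, and write $Q=Q_r$ as in Lemma \ref{lem:count}. By \eqref{eq:const}, $p$ does not divide $i_0(f_Q,x)=N_r\,n_r(f)$. Lemma \ref{lem:rolle}(b) gives $\Gamma\neq0$ and $n_r(\Gamma)=n_r(f)-1$. Hence, by \eqref{eq:count},
\[
i_0(f_Q,x)-i_0(\Gamma_Q,x)=N_r.
\]
By Lemma \ref{lem:index}, $\de(Q)$ divides both terms on the left, so it divides $N_r$. On the other hand, \eqref{eq:count} applied to the branch $\phi$ of Lemma \ref{lem:index} gives $\de(Q)=N_r\,n_r(\phi)$. Therefore $N_r=\de(Q)$.
\end{proof}

The next example shows that the equality $N_r=\de(Q_r)$ can fail without the Eggers condition.

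\begin{example}\label{ex:AS}
Let $p>0$ and $f=y^p-x^{p-1}y-x$. This is a branch with $\bb_0=p$ and $\bb_1=1$, so $\de(Q)=p$ whenever $\ic(Q)>1/p$. If $\alpha$ is one root of $f$, the roots are $\alpha+cx$ with $c\in\mathbb F_p$. For $r\leq1$ we thus have $N_r=1$ and $\ic(Q_r)=r$. In particular $N_r\neq\de(Q_r)$ for $1/p<r\leq1$. Here $\Gamma=-x^{p-1}$.
\end{example}

\begin{corollary}[{\cite[Corollary 4.7]{FGG}}]\label{cor:suff}
If $f$ satisfies the Eggers condition, then $\Gamma$ admits Eggers decomposition. If in addition $f$ is reduced, then $\Gamma^{(P)}=1$ for every leaf $P$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives the equality in (E2) at every $Q\neq R$. The Eggers condition at the direct successor of $R$ says that $p\nmid\ord f(0,y)$. So $\ord\Gamma(0,y)=\ord f(0,y)-1$, which is the equality at $R$. If $f$ is reduced and $P$ is a leaf, then $i_0(f_P,x)=\de(P)$, and (E1) gives $i_0(\Gamma^{(P)},x)=0$.
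\end{proof}

\section{Eggers decomposition implies Eggers condition}\label{sec:nec}

Since $\de\geq1$, the following statement contains \cite[Theorem 5.6]{FGG}.

\begin{theorem}\label{thm:nec}
Suppose that $\Gamma\neq0$ and that $i_0(\Gamma_Q,x)<i_0(f_Q,x)$ for all $Q\in\Theta(f)$. Then $f$ satisfies the Eggers condition.
\end{theorem}

\begin{proof}
We may assume that $p>0$. By Lemma \ref{lem:count}, each number $i_0(f_Q,x)$ with $Q\neq R$ equals $N_r\,n_r(f)$ for some root $\alpha$ of $f$ and some $r\in(0,\infty]$. We show that $p$ divides neither factor.

\medskip
\noindent\emph{Claim 1: $p\nmid n_r(f)$ for every root $\alpha$ of $f$ and every $r$.}

The hypothesis at $R$ implies that $x\nmid\Gamma$. The hypothesis at $Q_s$ and \eqref{eq:count} give $n_s(f)-n_s(\Gamma)\geq1$ for all $s$. By \eqref{eq:w} and Lemma \ref{lem:rolle}(a), for every finite $r$,
\[
\int_0^r\bigl(n_s(f)-n_s(\Gamma)\bigr)\,ds=w_r(f)-w_r(\Gamma)\leq r.
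\]
The integrand is a left-continuous step function, so it equals $1$ on all of $(0,\infty]$. The claim follows from Lemma \ref{lem:rolle}(b).

\medskip
\noindent\emph{Claim 2: $p\nmid N_r$ for every root $\alpha$ of $f$ and every $r$.}

The group $G$ acts on the distinct roots of $f$ through a finite permutation group $H$. The number $N_r$ is the size of an orbit of $H$ on the discs centred at these roots, so it divides $|H|$. Suppose that $p$ divides $|H|$. By Cauchy's theorem, some $\sigma\in G$ induces a permutation of order $p$. Choose a root $\alpha$ of $f$ moved by $\sigma$, and put $t=\ord(\sigma\alpha-\alpha)$.

The disc $B(\alpha,t)$ is stable under $\sigma$. By Claim 1, the number of roots of $f$ in it is prime to $p$. The orbits of $\sigma$ on these roots have size $1$ or $p$, and the multiplicity is constant on each orbit. So $\sigma$ fixes some root $\gamma\in B(\alpha,t)$.

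Put $z=\alpha-\gamma$. Then $z\neq0$, $\ord z\geq t$ and $\sigma^pz=z$. Since $\sigma$ preserves orders and the residue field is $K$, there is $c\in K^*$ with $\sigma z=cz+\cdots$, where the dots stand for an element of order greater than $\ord z$. Iterating gives $z=\sigma^pz=c^pz+\cdots$. Thus $c^p=1$, that is, $c=1$. We obtain
\[
t=\ord(\sigma\alpha-\alpha)=\ord(\sigma z-z)>\ord z\geq t,
\]
a contradiction.
\end{proof}

The inequality at the root cannot be omitted from Theorem \ref{thm:nec}. In Example \ref{ex:AS} we have $i_0(\Gamma_Q,x)=0<p=i_0(f_Q,x)$ for every $Q\neq R$, and the Eggers condition fails.

Combining Corollary \ref{cor:suff} with Theorem \ref{thm:nec}, we get the characterization of \cite{FGG} together with a third equivalent condition.

\begin{corollary}
Let $f\in K[[x,y]]$ satisfy $1<\ord f(0,y)<\infty$, and let $\Gamma=\frac{\partial f}{\partial y}$. The following are equivalent:
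\begin{enumerate}
\item[(i)] $f$ satisfies the Eggers condition;
\item[(ii)] $\Gamma$ admits Eggers decomposition;
\item[(iii)] $\Gamma\neq0$ and $i_0(\Gamma_Q,x)<i_0(f_Q,x)$ for all $Q\in\Theta(f)$.
\end{enumerate}
\end{corollary}

\end{document}
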